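\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Monotonicity for fractional free convolution powers]{Monotonicity for fractional free convolution powers via Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlyakhtenko and Tao showed that free entropy increases, and free Fisher information decreases, along the normalized fractional free convolution powers of any compactly supported probability measure. We obtain both statements from one application of Jensen's inequality. The proof works directly from the definition of these powers by the $R$-transform, and needs no operator model, heat flow, or regularity hypothesis.
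\end{abstract}

\maketitle

\section{Introduction}

\subsection{Free convolution powers}

Throughout, a \emph{law} is a compactly supported probability measure on $\R$, and polynomials have real coefficients. The only background in free probability that we need is recalled in this subsection.

The \emph{Cauchy transform} of a law $\mu$ is
$$ G_\mu(z) \coloneqq \int r_z\ d\mu, \qquad \text{where } r_z(x) \coloneqq \frac{1}{z-x}. $$
This function is invertible near infinity. Voiculescu \cite{voi} defined the \emph{$R$-transform} $R_\mu$ by writing the inverse as $s \mapsto \frac1s + R_\mu(s)$, and showed that $R$-transforms add under free convolution. Convolution powers with non-integer exponents were constructed by Bercovici and Voiculescu \cite{bv} when the exponent is large, and by Nica and Speicher \cite{ns} in general:

\begin{proposition}[Existence of fractional powers]\label{exist}
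For each law $\mu$ and each real $k \geq 1$, exactly one law $\mu^{\boxplus k}$ satisfies $R_{\mu^{\boxplus k}} = kR_\mu$ near the origin.
\end{proposition}

We write $\mu_k \coloneqq k^{-1/2}_*\mu^{\boxplus k}$ for the pushforward of $\mu^{\boxplus k}$ under $x \mapsto k^{-1/2}x$. Then $R_{\mu_k}(s) = k^{1/2}R_\mu(k^{-1/2}s)$, and therefore
\begin{equation}\label{semigroup}
(\mu_k)_l = \mu_{kl} \qquad (k,l \geq 1).
\end{equation}

\subsection{Free entropy and free Fisher information}

In \cite{voi-entropy}, Voiculescu attached to a law $\mu$ its \emph{free entropy}
$$ \chi(\mu) \coloneqq \iint \log|x-y|\ d\mu(x)\, d\mu(y) + \frac34 + \frac12\log 2\pi $$
and its \emph{free Fisher information}, which in the normalization of \cite{st} is
$$ \Phi(\mu) \coloneqq \frac{4\pi^2}{3}\int_\R \Big(\frac{d\mu}{dx}\Big)^3\ dx $$
if $\mu$ has a density, and $+\infty$ otherwise. Our aim is a short proof of the following result of Shlyakhtenko and Tao \cite[Theorem 1.6]{st}.

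\begin{theorem}[Monotonicity of $\chi$ and $\Phi$]\label{main}
For every law $\mu$ and all real $1 \leq k \leq l$,
$$ \chi(\mu_k) \leq \chi(\mu_l) \qquad \text{and} \qquad \Phi(\mu_k) \geq \Phi(\mu_l). $$
\end{theorem}

For integer exponents this is due to Shlyakhtenko \cite{shly}, after the classical theorem of Artstein, Ball, Barthe and Naor \cite{abbn}. Dadoun and Youssef \cite{dy} gave another proof of the integer case, adapting Courtade's maximal correlation argument \cite{courtade}.

For real exponents, the proof in \cite[\S 2]{st} realizes $\mu^{\boxplus k}$ by compressing an operator with a free projection. It treats $\Phi$ using the preservation of freeness under compression \cite{ns} and the theory of conjugate variables relative to a subalgebra \cite{voi-score}. It then reaches $\chi$ through the free de Bruijn formula, which expresses $\chi$ as an integral of $\Phi$ along the free heat flow. The same paper contains a formal complex analytic argument under regularity assumptions, and a random matrix proof for $\chi$ by Jekel. More recently, Garza-Vargas, Srivastava and Stier \cite{gss} proved analogous inequalities for the derivative of a real-rooted polynomial, again passing from Fisher information to entropy by a heat flow, and recovered the monotonicity for fractional powers in the limit of large degree.

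We shall instead treat $\chi$ and $\Phi$ together. For a differentiable function $T$ let
$$ \partial T(x,y) \coloneqq \frac{T(x)-T(y)}{x-y}, \qquad \partial T(x,x) \coloneqq T'(x). $$
Given a concave function $\psi \colon \R \to [-\infty,\infty)$, define
\begin{equation}\label{I-def}
I_\psi(\mu) \coloneqq \sup\left\{ \int \psi(\partial T)\ d\mu^{\otimes 2} :\ T \text{ a polynomial},\ \Var_\mu(T) \leq 1 \right\}.
\end{equation}
The choice $\psi(t) = t$ gives $\Phi^{1/2}$, and the choice $\psi(t) = \log t$ gives a constant minus $\chi$; see Lemmas \ref{fisher} and \ref{entropy}. Theorem \ref{main} therefore consists of two cases of the next statement.

\begin{theorem}[Monotonicity for concave functionals]\label{concave}
For every law $\mu$ and every concave $\psi \colon \R \to [-\infty,\infty)$, the function $k \mapsto I_\psi(\mu_k)$ is non-increasing on $[1,\infty)$.
\end{theorem}

The proof, given in Section \ref{proof-sec}, converts a test polynomial for $\mu^{\boxplus k}$ into one for $\mu$ by averaging it against a Markov kernel. The averaging commutes with $\partial$, so by Jensen's inequality it can only increase the integral in \eqref{I-def}. It also shrinks the variance by a factor of at least $k$, as a partial fraction identity shows. Beyond Proposition \ref{exist}, which is needed to state the theorem, we use only textbook analysis. We do not address the multivariable extensions or the case of equality, which are treated separately in \cite{st}.

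Several ingredients come from earlier work. The subordination function \eqref{omega} is that of Belinschi and Bercovici \cite{bb}, and the passage from subordination to a Markov kernel is due to Biane \cite{biane}. That such kernels commute with $\partial$ was discovered by Voiculescu \cite{voi-coalgebra} for free sums, and by Curran \cite{curran} for compressions. The variance bound is a real-exponent version of the maximal correlation inequality of \cite{dy}, and we prove it with a positivity argument modelled on \cite[Proposition 3.3(iii)]{st}; see Remark \ref{kernel-rem}. Combining monotone transport with the concavity of the logarithm is an idea found in the work of Ledoux and Popescu \cite{lp} on free functional inequalities, and in Rioul's proof \cite{rioul} of the classical entropy power inequality. What we add is the common formulation \eqref{I-def}, which removes the heat flow, and the exact identity \eqref{key}, which removes the operator model.

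\section{Proof of monotonicity}\label{proof-sec}

We begin by putting $\Phi$ and $\chi$ in the form \eqref{I-def}. Write $\id(t) \coloneqq t$, and set $\log t \coloneqq -\infty$ for $t \leq 0$. In both lemmas the two sides are allowed to be $+\infty$.

\begin{lemma}[Fisher information as a supremum]\label{fisher}
Every law $\mu$ satisfies $I_{\id}(\mu) = \Phi(\mu)^{1/2}$.
\end{lemma}

\begin{proof}
This is the dual form of the standard description of $\Phi$ as the squared norm of the conjugate variable; see \cite{voi-score} and \cite[Chapter 8]{ms}. Appendix \ref{fisher-app} contains a direct proof.
\end{proof}

Let $c$ be the supremum of $\chi$ over all laws of variance at most $1$. It is finite because $\log|x-y| \leq (x-y)^2$. We will not need its value.

\begin{lemma}[Entropy as a supremum]\label{entropy}
Every law $\mu$ satisfies $I_{\log}(\mu) = c - \chi(\mu)$.
\end{lemma}

\begin{proof}
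Let $T$ be admissible in \eqref{I-def}. If $\chi(\mu)$ and $\int \log \partial T\ d\mu^{\otimes 2}$ are both finite, then the definition of $\chi$ gives
$$ \int \log \partial T\ d\mu^{\otimes 2} = \chi(T_*\mu) - \chi(\mu) \leq c - \chi(\mu). $$
The resulting bound is trivial if either quantity is $-\infty$. Hence $I_{\log}(\mu) \leq c - \chi(\mu)$.

For the reverse inequality, fix a compact interval $K$ of length $L>0$ that supports $\mu$. Suppose first that $\mu$ has no atoms. Any law $\rho$ of variance less than $1$ with $\chi(\rho) > -\infty$ can be written as $U_*\mu$ with $U$ bounded and non-decreasing: take the quantile function of $\rho$ composed with the distribution function of $\mu$. The Bernstein polynomials $U_n$ of $U$ on $K$ are non-decreasing and uniformly bounded on $K$. They converge to $U$ at its points of continuity \cite[Chapter 1]{lorentz}, hence $\mu$-almost everywhere. For a sufficiently small fixed $\delta>0$, the polynomials $U_n(x) + \delta x$ are therefore admissible when $n$ is large. Their difference quotients are at least $\delta$ on $K^2$, so Fatou's lemma gives
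$$ I_{\log}(\mu) \geq \iint \log\Big(\frac{U(x)-U(y)}{x-y} + \delta\Big)\ d\mu(x)\, d\mu(y) \geq \chi(\rho) - \chi(\mu). $$
Since dilation by $\lambda$ adds $\log\lambda$ to $\chi$, we can take $\chi(\rho)$ arbitrarily close to $c$.

If instead $\mu$ has an atom $a$, let $U_n$ be the polynomial that increases from $0$ to $1$ on $K$ with derivative proportional to $(L^2-(x-a)^2)^n$. Then $U_n(x) + x/L$ is admissible. Its difference quotient is at least $1/L$ on $K^2$ and tends to infinity at $(a,a)$. Thus $I_{\log}(\mu) = +\infty$, as required.
\end{proof}

We turn to the averaging operator. Fix a law $\mu$ and a real $k \geq 1$, and abbreviate $\nu \coloneqq \mu^{\boxplus k}$ and $G \coloneqq G_\nu$. Set
\begin{equation}\label{omega}
\omega(z) \coloneqq \frac1k\Big(z + \frac{k-1}{G(z)}\Big).
\end{equation}
This function maps the upper half-plane $\C^+$ into itself, because $1/G$ does. Near infinity it has a Laurent expansion $z + O(1)$ with real coefficients. For large $z$ and $s = G(z)$ we have $z = \frac1s + kR_\mu(s)$, so $\omega(z) = \frac1s + R_\mu(s)$. In other words,
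\begin{equation}\label{subord}
G_\mu(\omega(z)) = G(z).
\end{equation}

By Nevanlinna's theorem, a holomorphic map from $\C^+$ to the lower half-plane that is asymptotic to $1/z$ at infinity is the Cauchy transform of a unique probability measure on $\R$ (see \cite[Chapter 3]{ms}). For $y \in \R$, let $P_y$ be the probability measure with Cauchy transform $1/(\omega(z)-y)$. It depends weakly continuously on $y$, since its Cauchy transform is continuous in $y$. By Stieltjes inversion its support is bounded, locally uniformly in $y$. Write
$$ PT(y) \coloneqq \int T\ dP_y, \qquad (P\otimes P)F(y,y') \coloneqq \int F\ d(P_y \otimes P_{y'}). $$
The definition of $P_y$ then says that
\begin{equation}\label{resolvent}
P r_z = r_{\omega(z)}.
\end{equation}
For large $z$, the function $r_z(x) = \sum_{n\geq0} x^n z^{-n-1}$ is the generating series of the monomials. Linear identities for $r_z$ therefore pass to all polynomials on comparing coefficients. For instance, \eqref{resolvent} shows that $P$ sends polynomials to polynomials.

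\begin{proposition}[Averaging test polynomials]\label{average}
The kernel $P$ has the following properties, where $T$ is any polynomial.
\begin{itemize}
\item[(i)] $\int P_y\ d\mu(y) = \nu$.
\item[(ii)] $\partial (PT) = (P \otimes P)\partial T$.
\item[(iii)] $\Var_\mu(PT) \leq \frac1k \Var_\nu(T)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{subord}, the two measures in (i) have the same Cauchy transform. Since $\partial r_z = r_z \otimes r_z$, we see from \eqref{resolvent} that
$$ \partial(Pr_z) = r_{\omega(z)} \otimes r_{\omega(z)} = (P\otimes P)\partial r_z, $$
which gives (ii).

For (iii), take large distinct $z,w$, so that $G(z) \neq G(w)$. Put $g \coloneqq G(z)G(w)$ and consider the covariances
\begin{align*}
A &\coloneqq \int (r_z - G(z))(r_w - G(w))\ d\nu, \\
B &\coloneqq \int (Pr_z - G(z))(Pr_w - G(w))\ d\mu.
\end{align*}
The partial fraction identity $r_zr_w = \frac{r_w-r_z}{z-w}$, together with \eqref{subord} and \eqref{resolvent}, yields
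$$ A + g = \frac{G(w)-G(z)}{z-w}, \qquad B + g = \frac{G(w)-G(z)}{\omega(z)-\omega(w)}. $$
Substituting \eqref{omega}, we find that
$$ \frac{k}{B+g} = \frac{1}{A+g} + \frac{k-1}{g}, $$
which rearranges to
\begin{equation}\label{key}
A - kB = (k-1)\frac{AB}{g}.
\end{equation}
By Fubini's theorem, $AB/g = \int h_z h_w\ d(\nu\otimes\mu)$, where
$$ h_z(x,y) \coloneqq \frac{(r_z(x)-G(z))\,(Pr_z(y)-G(z))}{G(z)}. $$
Expand $h_z = \sum_{n \geq 0} H_n z^{-n-1}$; the coefficients $H_n$ are real polynomials in $x,y$. Comparing the coefficients of $z^{-m-1}w^{-n-1}$ in \eqref{key}, we conclude that every polynomial $T = \sum_n a_nx^n$ satisfies
\[ \Var_\nu(T) - k\Var_\mu(PT) = (k-1)\int \Big(\sum_n a_nH_n\Big)^2\ d(\nu\otimes\mu) \geq 0. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorems \ref{concave} and \ref{main}]
Let $Q$ be a polynomial with $\Var_{\mu_k}(Q) \leq 1$, and put $T(x) \coloneqq k^{1/2}Q(k^{-1/2}x)$. Then $\Var_\nu(T) \leq k$, so $\Var_\mu(PT) \leq 1$ by Proposition \ref{average}(iii). Using part (ii), Jensen's inequality, and part (i) in turn, we obtain
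\begin{align*}
I_\psi(\mu) &\geq \int \psi\big((P\otimes P)\partial T\big)\ d\mu^{\otimes 2} \\
&\geq \int (P\otimes P)\big(\psi(\partial T)\big)\ d\mu^{\otimes 2} \\
&= \int \psi(\partial T)\ d\nu^{\otimes 2} = \int \psi(\partial Q)\ d\mu_k^{\otimes 2}.
\end{align*}
All of these integrals make sense in $[-\infty,\infty)$, because $\psi$ is bounded above on bounded sets. Taking the supremum over $Q$ gives $I_\psi(\mu_k) \leq I_\psi(\mu)$. As $\mu$ and $k$ were arbitrary, Theorem \ref{concave} follows from \eqref{semigroup}. By Lemmas \ref{fisher} and \ref{entropy}, the cases $\psi = \id$ and $\psi = \log$ are Theorem \ref{main}.
\end{proof}

\begin{remark}\label{kernel-rem}
At $k=1$ we have $A=B$, and $AB/g$ becomes
$$ \frac{1}{G(z)G(w)}\left(\frac{G(z)-G(w)}{z-w} + G(z)G(w)\right)^2. $$
This is the kernel in the formal argument of \cite[\S 3]{st}, where a conceptual interpretation of it is requested. By \eqref{key}, it is the derivative at $k=1$ of the covariance deficit $A-kB$.
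\end{remark}

\begin{remark}
Proposition \ref{average}(iii) says that the coupling $d\mu(y)\,dP_y(x)$ of $\mu$ and $\mu^{\boxplus k}$ has maximal correlation at most $k^{-1/2}$. The case $\psi = \id$ of the proof thus extends the method of Dadoun and Youssef to non-integer exponents in one variable, a possibility raised in \cite[\S 1]{dy}. In the operator model, the same bound corresponds to the computation in \cite[\S 2]{st} of the $L^2$ norm of a compressed centered variable.
\end{remark}

\appendix

\section{Free Fisher information by duality}\label{fisher-app}

This appendix gives a proof of Lemma \ref{fisher} by the standard method of Poisson smoothing. Let $p_\eps(t) \coloneqq \frac{\eps}{\pi(t^2+\eps^2)}$ and $f_\eps \coloneqq \mu * p_\eps$, so that
$$ G_\mu(t+i\eps) = u_\eps(t) - i\pi f_\eps(t) $$
with $u_\eps$ real. Cauchy's theorem gives $\int_\R G_\mu(t+i\eps)^3\ dt = 0$, and the imaginary part of this identity reads
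$$ \Phi_\eps \coloneqq \frac{4\pi^2}{3}\int_\R f_\eps^3\ dt = \int_\R (2u_\eps)^2 f_\eps\ dt. $$
We have $\Phi(\mu) = \sup_{\eps>0} \Phi_\eps$. Indeed, $\Phi_\eps \leq \Phi(\mu)$ by Young's inequality, and the other direction follows from weak compactness in $L^3(\R)$, since $f_\eps\,dt \to \mu$ weakly as $\eps \to 0$. We also have, from $\partial r_z = r_z \otimes r_z$,
\begin{equation}\label{square}
\int \partial r_z\ d\mu^{\otimes 2} = G_\mu(z)^2.
\end{equation}

Suppose that $\Phi(\mu) < \infty$, and let $T \in C_c^\infty(\R)$ be real. Take imaginary parts in \eqref{square} at $z = t+i\eps$ and integrate against $-\frac1\pi T(t)\,dt$. With the Cauchy--Schwarz inequality, this gives
$$ \int \partial(T*p_\eps)\ d\mu^{\otimes 2} = \int_\R 2u_\eps f_\eps T\ dt \leq \Phi(\mu)^{1/2}\Big(\int_\R T^2f_\eps\ dt\Big)^{1/2}. $$
As $\eps \to 0$ we have $(T*p_\eps)' \to T'$ uniformly, and so
$$ \int \partial T\ d\mu^{\otimes 2} \leq \Phi(\mu)^{1/2}\|T\|_{L^2(\mu)}. $$
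Both sides depend only on the values of $T$ near the support of $\mu$, so the bound also holds for polynomials. Subtracting the mean of $T$ does not change $\partial T$. Hence $I_{\id}(\mu) \leq \Phi(\mu)^{1/2}$.

Conversely, suppose that $I \coloneqq I_{\id}(\mu) < \infty$. By homogeneity, $|\int \partial T\ d\mu^{\otimes 2}| \leq I\|T\|_{L^2(\mu)}$ for all polynomials $T$. The Riesz representation theorem then provides a real $J \in L^2(\mu)$ of norm at most $I$ with $\int \partial T\ d\mu^{\otimes 2} = \int JT\ d\mu$. By \eqref{square}, we have $G_\mu(z)^2 = \int Jr_z\ d\mu$ for large $z$, and hence on all of $\C^+$. Taking imaginary parts gives $2u_\eps f_\eps = (J\mu)*p_\eps$, so the Cauchy--Schwarz inequality yields
$$ (2u_\eps)^2 f_\eps \leq (J^2\mu)*p_\eps. $$
Integrating over $\R$, we get $\Phi_\eps \leq I^2$ for every $\eps>0$. Thus $\Phi(\mu) \leq I^2$, which completes the proof.

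\begin{thebibliography}{99}

\bibitem{abbn}
S. Artstein, K. Ball, F. Barthe, A. Naor, \emph{Solution of Shannon's problem on the monotonicity of entropy}, J. Amer. Math. Soc. \textbf{17} (2004), 975--982.

\bibitem{bb}
S. T. Belinschi, H. Bercovici, \emph{Atoms and regularity for measures in a partially defined free convolution semigroup}, Math. Z. \textbf{248} (2004), 665--674.

\bibitem{bv}
H. Bercovici, D. Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995), 215--222.

\bibitem{biane}
P. Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{courtade}
T. A. Courtade, \emph{Monotonicity of entropy and Fisher information: a quick proof via maximal correlation}, Commun. Inf. Syst. \textbf{16} (2016), 111--115.

\bibitem{curran}
S. Curran, \emph{Analytic subordination for free compression}, arXiv:0803.4227.

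\bibitem{dy}
B. Dadoun, P. Youssef, \emph{Maximal correlation and monotonicity of free entropy and Stein discrepancy}, arXiv:2011.03045.

\bibitem{gss}
J. Garza-Vargas, N. Srivastava, Z. Stier, \emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem{lp}
M. Ledoux, I. Popescu, \emph{Mass transportation proofs of free functional inequalities, and free Poincar\'e inequalities}, J. Funct. Anal. \textbf{257} (2009), 1175--1221.

\bibitem{lorentz}
G. G. Lorentz, \emph{Bernstein Polynomials}, University of Toronto Press, 1953.

\bibitem{ms}
J. A. Mingo, R. Speicher, \emph{Free Probability and Random Matrices}, Fields Institute Monographs \textbf{35}, Springer, 2017.

\bibitem{ns}
A. Nica, R. Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. \textbf{118} (1996), 799--837.

\bibitem{rioul}
O. Rioul, \emph{Yet another proof of the entropy power inequality}, IEEE Trans. Inform. Theory \textbf{63} (2017), 3595--3599.

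\bibitem{shly}
D. Shlyakhtenko, \emph{A free analogue of Shannon's problem on monotonicity of entropy}, Adv. Math. \textbf{208} (2007), 824--833.

\bibitem{st}
D. Shlyakhtenko, T. Tao, \emph{Fractional free convolution powers}, with an appendix by D. Jekel, Indiana Univ. Math. J. \textbf{71} (2022); arXiv:2009.01882.

\bibitem{voi}
D. Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem{voi-entropy}
D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. \textbf{155} (1993), 71--92.

\bibitem{voi-score}
D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V. Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

\bibitem{voi-coalgebra}
D. Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), no. 2, 79--106.

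\end{thebibliography}

\end{document}
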